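\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\step}[1]{\par\vspace*{2mm}\noindent\textsc{Step #1.}}
\newcommand{\assump}[1]{\par\vspace*{2mm}\noindent\textbf{Assumption #1:}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Profiles of random multiplicative functions]{Limit laws for random multiplicative functions on integers with a given number of prime factors}
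\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_k(x)$ be the sum of a Rademacher random multiplicative function over the integers up to $x$ with exactly $k$ prime factors. Harper [\emph{J.\ Reine Angew.\ Math.}\ 678: 95--124, 2013] proved that $S_k(x)$, divided by its standard deviation, is asymptotically standard normal if $k=o(\log\log x)$, and that this fails if $k$ has order $\log\log x$. We find the limit law in the latter range. For $k\sim\theta\log\log x$ it is Gaussian with a random variance, which is the limit of an explicit martingale. This variance is positive and heavy-tailed for $\theta<1$, and it vanishes for $\theta\geq 1$. For $\theta<1$ we also obtain the joint limit of neighbouring levels and the limit law for integers with at most $k$ prime factors. All these results follow from one theorem on linear statistics of the profile $k\mapsto S_k(x)$. Its proof rests on mod-Poisson convergence with a random limiting function and on Fourier inversion in $k$.
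\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
This paper is about the distribution of a random multiplicative function summed over integers with a given number of prime factors. Let $f(p)$, $p$ prime, be independent uniform random signs, and put $f(n)=\prod_{p\mid n}f(p)$ for squarefree $n$. This model for the M\"obius function goes back to Wintner~\cite{wintner}. \emph{Throughout, $m$ and $n$ denote squarefree positive integers.} We write $\omega(n)$ for the number of prime factors of $n$ and $P(n)$ for the largest one, with $P(1)=1$. Set
$$
S_k(x)=\sum_{n\leq x,\ \omega(n)=k}f(n),\qquad N_k(x)=\#\{n\leq x\colon \omega(n)=k\},\qquad L=\log\log x .
$$
The $f(n)$ are orthonormal, so $\E S_k(x)^2=N_k(x)$. We call $k\mapsto S_k(x)$ the \emph{profile} of $f$.

Hough~\cite{hough} showed that $S_k(x)/\sqrt{N_k(x)}$ is asymptotically standard normal for $k=o(\log L)$. Harper~\cite{harper_limit} extended this to $k=o(L)$ and proved that it is false for $k\asymp L$. Almost all integers have about $L$ prime factors, so the second range is the one that contains most of them. Harper's theorem leaves open whether a limit law exists there and what it is.

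Much has since been learned about related sums. Central limit theorems are known for short intervals and other thin sets; see~\cite{chatterjee_sound,sound_xu,hsx}. Harper~\cite{harper_low} proved that $\E|\sum_{n\leq x}f(n)|\asymp \sqrt x\,L^{-1/4}$. Closest to our work are the papers of Gorodetsky and Wong on Steinhaus random multiplicative functions. They twist the sum by a multiplicative function whose squared modulus has mean $\theta$ on the primes. They obtain a Gaussian limit whose variance is an integral against a multiplicative chaos measure, first for $\theta<1/2$ in~\cite{gw1} and then for $\theta<1$ in~\cite{gw2}. The untwisted sum is treated in~\cite{gw3}. See also~\cite{hardy}, and~\cite{nps} for a Gaussian model.

These results do not cover $S_k(x)$, because the condition $\omega(n)=k$ is not multiplicative. Cauchy's formula does write $S_k(x)$ as an average of the twisted sums $\sum_{n\leq x}\zeta^{\omega(n)-k}f(n)$ over the circle $|\zeta|^2=k/L$. But the standard deviation of each of these sums exceeds that of their average by a factor of order $L^{1/4}$, so limit theorems for fixed twists are lost in the cancellation.

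Our main result determines the limit law of $S_k(x)/\sqrt{N_k(x)}$ whenever $k/L$ has a positive finite limit. To our knowledge it was not known for any value of this limit.

The main idea comes from the work of Kabluchko, Marynych and Sulzbach~\cite{kms} on profiles of random trees. There, the normalized generating function of a random profile converges to a \emph{random} limit. This is a random version of mod-Poisson convergence~\cite{kowalski_nikeghbali}. Combined with a bound away from the real axis, it yields the asymptotics of individual levels by Fourier inversion. Both inputs come from $L^q$-estimates for martingale increments in the manner of Biggins~\cite{biggins}. We carry out this scheme for the \emph{conditional variances} of the sums $S_k(x)$, with $\log\log x$ in the role of time. A variance is quadratic in $f$, so the generating function now has two angular variables. Their difference is the Fourier variable, and the other variable survives in the limit.

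Section~\ref{subsec:special} presents the results for single levels and two variants. The general theorem behind them is stated in Section~\ref{sec:general}. Section~\ref{sec:euler} contains the estimates for Euler products and the Fourier inversion, and Section~\ref{sec:proof} completes the proof.

\subsection{Results for a given number of prime factors}\label{subsec:special}
Let $\cF_y$ be the $\sigma$-algebra generated by $f(p)$, $p\leq y$, and put $\Pi_y(w)=\prod_{p\leq y}(1+w/p)$. For $\theta>0$ and $h\in\Z$ define
\begin{equation}\label{eq:C_def}
C_{\theta,y}(h)=\frac1{\Pi_y(\theta)}\sum_{\substack{P(m),P(n)\leq y\\ \omega(m)-\omega(n)=h}}\theta^{(\omega(m)+\omega(n))/2}\,\frac{f(m)f(n)}{\max(m,n)} .
\end{equation}
We shall see that $C_{\theta,y}(h)$ has an a.s.\ limit $C_\theta(h)$ as $y\to\infty$, and that $C_{\theta,y}(0)$ is a non-negative martingale. Write $V_\theta=C_\theta(0)$.

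The following picture explains the link with~\cite{kms}. Let $\mathbb L_y(k)$ be the sum of $f(m)f(n)/\max(m,n)$ over $P(m),P(n)\leq y$ with $\omega(m)=\omega(n)=k$. Then $\sum_k\theta^k\mathbb L_y(k)=\Pi_y(\theta)C_{\theta,y}(0)$, and $\Pi_y(\theta)$ is asymptotic to a constant multiple of $(\log y)^\theta$. Thus $V_\theta$ is the random factor by which $\mathbb L_y$ differs from a Poisson profile with parameter $\log\log y$.

Let $\xi$ be a standard normal variable independent of $f$. We say that $U_x\to\sqrt V\xi$ \emph{stably} if $\E[W\eee^{i\tau U_x}]\to\E[W\eee^{-\tau^2V/2}]$ for all $\tau\in\R$ and all bounded measurable functions $W$ of $f$. This implies convergence in distribution.

\begin{theorem}\label{theo:single}
Let $k=k_x$ be integers with $k/\log\log x\to\theta\in(0,\infty)$. Then
$$
\frac{S_k(x)}{\sqrt{N_k(x)}}\longrightarrow\sqrt{V_\theta}\,\xi\qquad\text{stably, as }x\to\infty .
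$$

\noindent\emph{(a)} If $\theta<1$, then $V_\theta>0$ a.s., $\E V_\theta=1$, and $\E V_\theta^q=\infty$ for every $q>1/\theta$.

\noindent\emph{(b)} If $\theta\geq1$, then $V_\theta=0$ a.s.\ and $\E|S_k(x)|=o(\sqrt{N_k(x)})$.
\end{theorem}

\begin{remark}
The second moments are bounded, so the absolute moments of all orders in $(0,2)$ converge as well. In particular, cancellation beyond the square root sets in exactly at $\theta=1$. For $\theta<1$, the convergence of types theorem shows that no affine normalization of $S_k(x)$ has a non-degenerate Gaussian limit. For $\theta\geq1$ we do not determine the smaller normalization that might give a non-degenerate limit.
\end{remark}

Different levels of the profile are uncorrelated. Nevertheless, neighbouring levels have a random conditional covariance in the limit.

\begin{theorem}\label{theo:joint}
Let $k/\log\log x\to\theta\in(0,1)$. The finite-dimensional distributions of $(S_{k+j}(x)/\sqrt{N_{k+j}(x)})_{j\in\Z}$ converge to those of a sequence which, given $f$, is centered, stationary and Gaussian with covariance function $C_\theta(\cdot)$.
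\end{theorem}

Harper~\cite{harper_limit} also considered integers with at most $k$ prime factors. These lead to a different variance.

\begin{theorem}\label{theo:atmost}
Let $k/\log\log x\to\theta\in(0,1)$. Then $\sum_{\ell\leq k}S_\ell(x)$, divided by its standard deviation, converges stably to $\sqrt{V_\theta^{\leq}}\,\xi$, where
$$
V_\theta^{\leq}=\lim_{y\to\infty}\frac1{\Pi_y(\theta)}\sum_{P(m),P(n)\leq y}\theta^{\max(\omega(m),\omega(n))}\,\frac{f(m)f(n)}{\max(m,n)}\qquad\text{a.s.}
$$
The variable $V_\theta^{\leq}$ has the properties listed in Theorem~\ref{theo:single}(a).
\end{theorem}

\section{The general limit theorem}\label{sec:general}

\subsection{Assumptions on the weights}
Given weights $b=b_x\colon\Z\to\R$, we consider the linear statistic
\begin{equation}\label{eq:U_def}
U_x=\sum_\ell b(\ell)\frac{S_\ell(x)}{\sqrt{N_\ell(x)}}=\sum_{n\leq x}c(\omega(n))f(n),\qquad c(\ell):=\frac{b(\ell)}{\sqrt{N_\ell(x)}},
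\end{equation}
where $c(\ell)=0$ if $b(\ell)=0$. The first two assumptions fix the location and the size of the weights.

\assump{A1} The integers $k=k_x$ satisfy $k/L\to\theta\in(0,\infty)$.

\assump{A2} We have $\sum_\ell b(\ell)^2=1$, and there is a constant $B$ such that $b(\ell)=0$ for $|\ell-k|>B\sqrt L$.

\vspace*{2mm}
Thus $\E U_x^2=1$. The last assumption can always be met along a subsequence.

\assump{A3} For every $h\in\Z$, the limit $\gamma(h)=\lim_{x\to\infty}\sum_\ell b(\ell)b(\ell+h)$ exists.

\vspace*{2mm}
The sequence $\gamma$ is even and positive definite, and $\gamma(0)=1$. By Herglotz's theorem, $\gamma(h)=\int\eee^{ih\phi}\nu(\dd\phi)$ for a probability measure $\nu$ on $\R/2\pi\Z$.

\subsection{Statement of the general limit theorem}
Define
\begin{equation}\label{eq:V_def}
V_y(\gamma)=\sum_{h\in\Z}\gamma(h)\,C_{\theta,y}(h).
\end{equation}
Only finitely many terms of this sum are non-zero.

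\begin{theorem}\label{theo:variance}
The process $V_y(\gamma)$ is a non-negative $(\cF_y)$-martingale with mean $1$. Let $V(\gamma)$ be its a.s.\ limit.

\noindent\emph{(a)} If $\theta<1$, then $V(\gamma)>0$ a.s., $\E V(\gamma)=1$, and $\E V(\gamma)^q=\infty$ for $q>1/\theta$.

\noindent\emph{(b)} If $\theta\geq1$, then $V(\gamma)=0$ a.s.
\end{theorem}

\begin{theorem}\label{theo:general}
Under Assumptions A1--A3, $U_x\to\sqrt{V(\gamma)}\,\xi$ stably as $x\to\infty$. If $\theta\geq1$, then $\E|U_x|\to0$.
\end{theorem}

\subsection{Arithmetic input}
Apart from the prime number theorem and Mertens' estimates, we use two classical results. For $z\geq1$, let $N_\ell(x;z)$ count the $n\leq x$ with $\omega(n)=\ell$ and no prime factor $\leq z$. Put
$$
G(w)=\frac1{\Gamma(1+w)}\prod_p\Big(1+\frac wp\Big)\Big(1-\frac1p\Big)^w .
$$
The Sathe--Selberg theorem (see~\cite[Ch.~II.6]{tenenbaum}, applied to $\prod_{p>z}(1+wp^{-s})$) states that for fixed $z$ and $A$, uniformly in $1\leq\ell\leq AL$,
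\begin{equation}\label{eq:sathe}
N_\ell(x;z)\sim\frac{G((\ell-1)/L)}{\Pi_z((\ell-1)/L)}\,\frac x{\log x}\,\frac{L^{\ell-1}}{(\ell-1)!}.
\end{equation}
Under A1 it follows that, for fixed $v>0$, $h\in\Z$ and $z$, and uniformly in $\ell=k+O(\sqrt L)$,
\begin{equation}\label{eq:ratio}
N_\ell(x)\sim G(\theta)\frac x{\log x}\frac{L^{\ell-1}}{(\ell-1)!},\qquad
N_{\ell+h}(vx;z)\sim\frac{v\,\theta^{-h}}{\Pi_z(\theta)}N_\ell(x).
\end{equation}
The Hardy--Ramanujan inequality~\cite{hardy_ramanujan} states that, with an absolute constant $C\geq1$,
\begin{equation}\label{eq:HR}
N_\ell(u)\leq C\frac u{\log u}\,\frac{(\log\log u+C)^{\ell-1}}{(\ell-1)!},\qquad u\geq2,\ \ell\geq1 .
\end{equation}

\subsection{Example: Finitely many levels}
Take $b(k+j)=b_j$, where $(b_j)$ is a fixed unit vector with finite support. Then $\gamma(h)=\sum_jb_jb_{j+h}$ and $V_y(\gamma)=\sum_{j,j'}b_jb_{j'}C_{\theta,y}(j-j')$. The choice $b_0=1$ gives Theorem~\ref{theo:single}. For $h\neq0$, the choice $b_0=b_h=2^{-1/2}$ gives $V_y(\gamma)=C_{\theta,y}(0)+C_{\theta,y}(h)$, so $C_{\theta,y}(h)$ converges a.s. Theorem~\ref{theo:joint} now follows from the Cram\'er--Wold device.

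\subsection{Example: At most $k$ prime factors}
Let $\theta<1$. By~\eqref{eq:sathe}, we have $N_{\ell-1}(x)/N_\ell(x)\sim(\ell-1)/L$ uniformly in $2\leq\ell\leq k$. Hence $N_{k-j}(x)/N_k(x)$ tends to $\theta^j$ and is dominated by a geometric sequence. In particular, the levels $\ell<k-\sqrt L$ are negligible in $L^2$. Take $b(\ell)$ proportional to $\sqrt{N_\ell(x)}$ for $k-\sqrt L\leq\ell\leq k$, and zero otherwise. Then $b(k-j)^2\to(1-\theta)\theta^j$ and $\gamma(h)=\theta^{|h|/2}$. Inserting this into~\eqref{eq:V_def} yields Theorem~\ref{theo:atmost}.

\section{Proofs for Euler products}\label{sec:euler}

\subsection{Notation and moments}
For parameters $\rho>0$ and $\sigma\geq1/2$, consider the generating function
$$
F_y(\phi,t)=\prod_{p\leq y}\big(1+\rho\eee^{i\phi}f(p)p^{-\sigma-it}\big)=\sum_{\ell\geq0}\rho^\ell\eee^{i\ell\phi}D_{\ell,y}(t),
$$
where
$$
D_{\ell,y}(t)=\sum_{P(n)\leq y,\ \omega(n)=\ell}f(n)n^{-\sigma-it}.
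$$
Let $Z_y=\E|F_y|^2=\prod_{p\leq y}(1+\rho^2p^{-2\sigma})$. Since $f(p)^2=1$,
\begin{equation}\label{eq:X_def}
X_y(\phi,t):=\frac{|F_y(\phi,t)|^2}{Z_y}=\prod_{p\leq y}(1+a_pf(p)),\qquad a_p=\frac{2\rho p^{-\sigma}\cos(\phi-t\log p)}{1+\rho^2p^{-2\sigma}}.
\end{equation}
We call $\rho=\sqrt\theta$, $\sigma=1/2$ the \emph{standard parameters}. Put $y_j=\exp(\eee^j)$, so that $\sum_{p\leq y_j}1/p=j+O(1)$.

Fix $T>1$ and let $\cT=\{t\in\R\colon 1/T\leq|t|\leq T\}$. In this section implied constants may depend on $T$, on $q$ and on an upper bound for $\rho$. We have
\begin{equation}\label{eq:primesum}
\Big|\sum_{u<p\leq v}p^{-2\sigma-i\tau}\Big|\ll\frac1{|\tau|\log u},\qquad 2\leq u\leq v,\quad 0<|\tau|\leq2T .
\end{equation}
Indeed, for $\sigma=1/2$ the prime number theorem shows that the sum equals $\int_u^vw^{-1-i\tau}\dd w/\log w+O(1/\log u)$, and one integrates by parts. The case $\sigma>1/2$ follows by Abel summation, since $p^{1-2\sigma}$ is decreasing.

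Next, $a_p^2=2\rho^2p^{-2\sigma}(1+\cos(2\phi-2t\log p))+O(p^{-2})$. For fixed $q\geq1$ and $|a|\leq1$ we also have $\E(1+af(p))^q=\exp(q(q-1)a^2/2+O(a^4))$. Therefore, uniformly in $\phi$, $y$, $\sigma$ and $t\in\cT$,
\begin{equation}\label{eq:moments}
\sum_{p\leq y}a_p^2=2\rho^2\sum_{p\leq y}p^{-2\sigma}+O(1),\qquad
\E X_y(\phi,t)^q\asymp\exp\Big(q(q-1)\rho^2\sum_{p\leq y}p^{-2\sigma}\Big).
\end{equation}

\subsection{Martingale increments}
For a measurable function $g$ with $|g|\leq\ind_\cT$, put
$$
H_y(\phi,\phi')=\int g(t)F_y(\phi,t)\overline{F_y(\phi',t)}\,\dd t .
$$
The next lemma plays the role of Biggins' estimates in~\cite{kms}. It is essential that it holds for all pairs $\phi,\phi'$.

\begin{lemma}\label{lem:increments}
Let $\theta_1<1$. There are $C_1,c_1>0$, depending only on $\theta_1$ and $T$, such that
$$
\E\big|H_y(\phi,\phi')-\E[H_y(\phi,\phi')\mid\cF_{y_{j-1}}]\big|\leq C_1\eee^{-c_1j}Z_{y_{j-1}}
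$$
for all $\rho^2\leq\theta_1$, $\sigma\geq1/2$, $\phi,\phi'\in\R$, $j\geq3$ and $y_{j-1}<y\leq y_j$.
\end{lemma}

\begin{proof}
Write $\zeta=\rho\eee^{i\phi}$ and $\zeta'=\rho\eee^{i\phi'}$. We factor $F_y(\phi,t)\overline{F_y(\phi',t)}=R(t)Y(t)$, where $R$ contains the primes up to $y_{j-1}$ and
$$
Y(t)=\prod_{y_{j-1}<p\leq y}\big(1+v_p+f(p)\eps_p(t)\big),\quad v_p=\zeta\bar\zeta'p^{-2\sigma},\quad\eps_p(t)=p^{-\sigma}(\zeta p^{-it}+\bar\zeta'p^{it}).
$$
The variable to be estimated is $\Delta=\int g(t)R(t)(Y(t)-\E Y(t))\,\dd t$.

\step1 We bound the covariances of $Y$. All sums and products in this step are over $y_{j-1}<p\leq y$, so $\sum1/p\ll1$ and $\sum p^{-2}\ll\eee^{-j}$. With $u_p=\eps_p(t)\overline{\eps_p(t')}/|1+v_p|^2=O(1/p)$, independence gives
$$
\operatorname{Cov}(Y(t),Y(t'))=\prod|1+v_p|^2\cdot\Big(\prod(1+u_p)-1\Big)\ll\Big|\sum\eps_p(t)\overline{\eps_p(t')}\Big|+\eee^{-j}.
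$$
The last sum is a combination, with bounded coefficients, of the four sums $\sum p^{-2\sigma\pm i(t\pm t')}$. Put $K(\tau)=(1+\eee^j|\tau|)^{-1}$. By~\eqref{eq:primesum} and the trivial bound,
$$
|\operatorname{Cov}(Y(t),Y(t'))|\ll K(t-t')+K(t+t'),\qquad t,t'\in\cT .
$$

\step2 For $h\in\Z$, let $r_h$ be the integral of $|R(t)|$ over $\cT\cap[h\eee^{-j},(h+1)\eee^{-j})$. Only indices $|h|\ll\eee^j$ contribute. By Step~1 and the inequality $2r_hr_{h'}\leq r_h^2+r_{h'}^2$,
$$
\E[|\Delta|^2\mid\cF_{y_{j-1}}]\ll\sum_{h,h'}r_hr_{h'}\Big(\frac1{1+|h-h'|}+\frac1{1+|h+h'|}\Big)\ll j\sum_hr_h^2 .
$$
Fix $q$ with $1<q<\min(2,1/\theta_1)$. By the Cauchy--Schwarz inequality and~\eqref{eq:moments}, we have $\E|R(t)|^q\ll Z_{y_{j-1}}^q\eee^{q(q-1)\theta_1j}$ on $\cT$. Jensen's inequality and the subadditivity of $u\mapsto u^{q/2}$ now give
$$
\E|\Delta|^q\ll j\sum_h\E r_h^q\ll j\,\eee^{j}\eee^{-qj}\eee^{q(q-1)\theta_1j}Z_{y_{j-1}}^q=j\,\eee^{-(q-1)(1-q\theta_1)j}Z_{y_{j-1}}^q .
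$$
The exponent is negative, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:variance}}
In this subsection we use the standard parameters. For $g\in L^1(\R)$ define
\begin{equation}\label{eq:M_def}
M_y(g)=\iint g(t)X_y(\phi,t)\,\nu(\dd\phi)\,\dd t .
\end{equation}
By~\eqref{eq:X_def}, this is a martingale with mean $\int g$ and $\E|M_y(g)|\leq\|g\|_1$. It therefore has an a.s.\ limit $M(g)$, and $\E|M(g)|\leq\|g\|_1$. Consider the probability density
$$
g_0(t)=\frac1{2\pi(1/4+t^2)},\qquad\text{for which}\qquad\int g_0(t)\frac{(n/m)^{it}}{\sqrt{mn}}\,\dd t=\frac1{\max(m,n)} .
$$
Expanding $|F_y|^2$, we find that $V_y(\gamma)=M_y(g_0)$. This proves the first assertion.

\step1 Let $\theta<1$. Suppose first that $|g|\leq\ind_\cT$. Lemma~\ref{lem:increments} with $\phi=\phi'$ gives $\E|M_{y_j}(g)-M_{y_{j-1}}(g)|\ll\eee^{-c_1j}$, so the martingale converges in $L^1$. Multiples of such functions, with $T$ arbitrary, are dense in $L^1(\R)$. Hence
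\begin{equation}\label{eq:M_conv}
\E|M_y(g)-M(g)|\to0\qquad\text{for every }g\in L^1(\R).
\end{equation}
In particular, $\E V(\gamma)=1$. Since $|a_p|\leq2\sqrt2/3<1$, deleting finitely many factors from~\eqref{eq:X_def} changes $M_y(g_0)$ by a factor bounded away from $0$ and $\infty$. So $\{V(\gamma)=0\}$ is a tail event, and it must have probability $0$.

\step2 Let $\theta<1$, $q>1/\theta$ and $y=y_j$. Choose an arc $\Gamma$ of length $1/j$ with $\nu(\Gamma)\gg1/j$. Split $[1,2]$ into $\lfloor\eee^j\rfloor$ equal intervals $I$. Fix a point of $\Gamma\times I$, and denote by $X^0$ and $a_p^0$ the values of $X_y$ and $a_p$ at that point. On $\Gamma\times I$ we have $|a_p-a_p^0|\ll p^{-1/2}(j^{-1}+\eee^{-j}\log p)$. Consequently,
$$
\frac{\E[(1+a_pf(p))(1+a_p^0f(p))^{q-1}]}{\E(1+a_p^0f(p))^q}=1+O\Big(\frac{j^{-1}+\eee^{-j}\log p}p\Big).
$$
These ratios are bounded away from $0$, and the error terms have a bounded sum over $p\leq y$. Thus $\E[X_y(X^0)^{q-1}]\gg\E(X^0)^q$ on $\Gamma\times I$. Integrating over this set and applying H\"older's inequality, we get $\E M_y(\ind_I)^q\gg(j\eee^j)^{-q}\,\E(X^0)^q$. By~\eqref{eq:moments},
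$$
\E V_y(\gamma)^q\gg\sum_I\E M_y(\ind_I)^q\gg j^{-q}\eee^{(q-1)(\theta q-1)j}\to\infty .
$$
Since $V_y(\gamma)=\E[V(\gamma)\mid\cF_y]$, it follows that $\E V(\gamma)^q=\infty$. This proves (a).

\step3 Let $\theta\geq1$. We use a barrier argument of the kind that is standard for multiplicative chaos; compare~\cite{harper_low}. Let $y=y_j$. We have
$$
\sup_\phi|F_y|^2\ll\sum_\ell(1+\ell)^2\theta^\ell|D_{\ell,y}|^2,\quad
\sup_{|t|\leq T}|D_{\ell,y}|^2\ll\int_{-T}^T\big(\eee^j|D_{\ell,y}|^2+\eee^{-j}|D_{\ell,y}'|^2\big)\dd t .
$$
Moreover, $(1+\ell)^2\ll j^2\eee^{\ell/j}$ and $1+(\log n/\log y)^2\ll n^{1/\log y}$. By orthogonality and Mertens' estimates,
$$
\E\sup_{\phi,\,|t|\leq T}X_y(\phi,t)\ll\frac{j^2\eee^j}{\Pi_y(\theta)}\prod_{p\leq y}\Big(1+\frac{\theta\eee^{1/j}p^{1/\log y}}p\Big)\ll j^2\eee^j .
$$
Let $\mathcal B_i$ be the event that this supremum is at most $j^4\eee^j$ for all $j\geq i$. By the Borel--Cantelli lemma, the events $\mathcal B_i$ increase to an event of probability $1$.

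\step4 Fix $\phi$ and $t\neq0$. Let $\Q_{\phi,t}$ be the measure under which the $f(p)$ are independent signs with means $a_p$. Its density on $\cF_y$ is $X_y(\phi,t)$. Under $\Q_{\phi,t}$, the variables $\log(1+a_pf(p))$ are independent and uniformly bounded, with means $a_p^2/2+O(a_p^4)$ and variances $a_p^2+O(a_p^4)$. By~\eqref{eq:moments}, $(\log X_{y_j}-\theta j)/\sqrt{2\theta j}$ is asymptotically standard normal. Kolmogorov's zero-one law then shows that this sequence has upper limit $+\infty$, $\Q_{\phi,t}$-a.s. Since $\theta\geq1$, we conclude that for each $i$,
$$
q_J(\phi,t):=\Q_{\phi,t}\big[X_{y_j}(\phi,t)\leq j^4\eee^j\text{ for all }i\leq j\leq J\big]\to0,\qquad J\to\infty .
$$
On the other hand,
$$
\E[V_{y_J}(\gamma)\ind_{\mathcal B_i}]\leq\int_{|t|>T}g_0(t)\,\dd t+\iint g_0(t)q_J(\phi,t)\,\nu(\dd\phi)\,\dd t .
$$
By Fatou's lemma and dominated convergence, $\E[V(\gamma)\ind_{\mathcal B_i}]\leq\int_{|t|>T}g_0$. Letting $i\to\infty$ and then $T\to\infty$ proves (b).\qed

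\subsection{Fourier inversion in the number of prime factors}
Assume A1--A3 with $\theta<1$. Fix $\alpha\in(0,1]$ and $r\geq0$, and choose the parameters
$$
y=x^\alpha,\qquad\sigma=\frac12+\frac r{\log x},\qquad\rho^2=\frac kL .
$$
Implied constants may now also depend on $\alpha$, $r$, $\theta$ and $B$. The symbols $M_z(g)$ and $M(g)$ continue to refer to the standard parameters. With $c(\cdot)$ as in~\eqref{eq:U_def}, put
\begin{equation}\label{eq:D_def}
D(t)=\sum_\ell d_\ell D_{\ell,y}(t),\qquad d_\ell=\sqrt{\frac x{\log x}}\;c(\ell+1).
\end{equation}

\begin{proposition}\label{prop:inversion}
There is a constant $C(\alpha,r)>0$ such that, whenever $g_x\to g$ in $L^1(\R)$,
$$
\E\Big|\int g_x(t)|D(t)|^2\,\dd t-C(\alpha,r)M(g)\Big|\to0,\qquad x\to\infty .
$$
\end{proposition}

\begin{proof}
\step1 We compute the conditional expectation given $\cF_z$ for fixed $z\geq1$. Let $e_\ell$ be the sum of $m^{-2\sigma}$ over all $m$ with $\ell$ prime factors, each lying in $(z,y]$. By orthogonality,
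\begin{equation}\label{eq:cond_D}
\E[|D(t)|^2\mid\cF_z]=\sum_{h,h'}D_{h,z}(t)\overline{D_{h',z}(t)}\sum_\ell e_\ell\,d_{\ell+h}d_{\ell+h'},
\end{equation}
where $h$ and $h'$ run over a fixed finite set.

Write $\sum_\ell e_\ell w^\ell=\prod_{z<p\leq y}(1+wp^{-2\sigma})=\eee^{wL}\Psi_x(w)$. By Mertens' theorem and partial summation, $\sum_{p\leq y}p^{-2\sigma}-L$ has a finite limit $c_0$. Hence $\Psi_x$ converges locally uniformly to the entire function $\Psi/\Pi_z$, where $\Psi(w)=\eee^{c_0w}\prod_p(1+w/p)\eee^{-w/p}$. The Taylor coefficients $\psi_{i,x}$ of $\Psi_x$ therefore converge and are $O(2^{-i})$. So, uniformly in $\ell=k+O(\sqrt L)$,
$$
e_\ell=\frac{L^\ell}{\ell!}\sum_{i\leq\ell}\psi_{i,x}\frac{\ell(\ell-1)\cdots(\ell-i+1)}{L^i}\sim\frac{L^\ell}{\ell!}\,\frac{\Psi(\theta)}{\Pi_z(\theta)} .
$$
Put $C(\alpha,r)=\Psi(\theta)/G(\theta)$. By~\eqref{eq:ratio},
$$
e_\ell\,d_{\ell+h}d_{\ell+h'}=\Big(\frac{C(\alpha,r)}{\Pi_z(\theta)}\,\theta^{(h+h')/2}+o(1)\Big)b(\ell+h+1)\,b(\ell+h'+1).
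$$
By A2 and A3, the inner sum in~\eqref{eq:cond_D} tends to $C(\alpha,r)\Pi_z(\theta)^{-1}\theta^{(h+h')/2}\gamma(h-h')$. Since $\sigma\to1/2$, it follows that, uniformly in the signs $f(p)$,
\begin{equation}\label{eq:cond_limit}
\E\Big[\int g(t)|D(t)|^2\dd t\,\Big|\,\cF_z\Big]\to C(\alpha,r)M_z(g),\qquad g\in L^1(\R).
\end{equation}
The case $z=1$ shows that $\E|D(t)|^2$, which does not depend on $t$, is bounded. By density, it therefore suffices to prove the proposition when $g_x=g$ and $|g|\leq\ind_\cT$.

\step2 Let $Q=\int g(t)|D(t)|^2\dd t$. Put $\beta_\ell=d_\ell\rho^{-\ell}$ and $\hat\beta(\phi)=\sum_\ell\beta_\ell\eee^{-i\ell\phi}$. Fourier inversion gives $D(t)=\frac1{2\pi}\int_{-\pi}^\pi F_y(\phi,t)\hat\beta(\phi)\,\dd\phi$, whence
\begin{equation}\label{eq:Q_fourier}
Q=\frac1{4\pi^2}\int_{-\pi}^\pi\int_{-\pi}^\pi H_y(\phi,\phi')\,\hat\beta(\phi)\overline{\hat\beta(\phi')}\,\dd\phi\,\dd\phi' .
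\end{equation}
By~\eqref{eq:ratio} and Stirling's formula,
$$
\beta_\ell^2\asymp b(\ell+1)^2\,\frac{\ell!}{k^\ell}\asymp b(\ell+1)^2\sqrt L\,\eee^{-k}.
$$
Also, $Z_y\leq\exp(\rho^2\sum_{p\leq x}1/p)\ll\eee^k$. Hence
\begin{equation}\label{eq:beta_norm}
Z_y\int_{-\pi}^\pi|\hat\beta(\phi)|^2\,\dd\phi\ll\sqrt L .
\end{equation}

\step3 Define $J$ by $y_{J-1}<y\leq y_J$, so that $J=L+O(1)$, and put $z_j=\min(y_j,y)$. Let
$$
\Delta_j=H_{z_j}-\E[H_{z_j}\mid\cF_{z_{j-1}}],\qquad\Lambda_j(u)=\prod_{z_j<p\leq y}(1+\rho^2\eee^{iu}p^{-2\sigma}).
$$
Then $\E[H_y\mid\cF_{z_j}]=\Lambda_j(\phi-\phi')H_{z_j}$. For fixed $i\geq2$ and large $x$, telescoping yields
\begin{equation}\label{eq:telescope}
H_y-\E[H_y\mid\cF_{y_i}]=\sum_{i<j\leq J}\Lambda_j(\phi-\phi')\,\Delta_j(\phi,\phi').
\end{equation}
For $v\geq0$ we have $|1+v\eee^{iu}|^2=(1+v)^2-2v(1-\cos u)$. We apply this with $v=\rho^2p^{-2\sigma}\asymp1/p$. Since $\sum_{z_j<p\leq y}1/p=J-j+O(1)$, there is $c_2>0$ such that $|\Lambda_j(u)|\ll\Lambda_j(0)\eee^{-c_2(J-j)u^2}$ for $|u|\leq\pi$. Consequently,
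\begin{equation}\label{eq:Lambda}
\int_{-\pi}^\pi|\Lambda_j(u)|\,\dd u\ll\frac{\Lambda_j(0)}{\sqrt{J-j+1}}\leq\Lambda_j(0)\sqrt{\frac jJ}.
\end{equation}
By Lemma~\ref{lem:increments}, $\E|\Delta_j|\ll\eee^{-c_1j}Z_{z_j}$ uniformly in $\phi,\phi'$. Note also that $Z_{z_j}\Lambda_j(0)=Z_y$. We insert~\eqref{eq:telescope} into~\eqref{eq:Q_fourier} and use $2|\hat\beta(\phi)\hat\beta(\phi')|\leq|\hat\beta(\phi)|^2+|\hat\beta(\phi')|^2$. The factors $\sqrt L$ from~\eqref{eq:beta_norm} and $1/\sqrt J$ from~\eqref{eq:Lambda} cancel, and we obtain
$$
\E\big|Q-\E[Q\mid\cF_{y_i}]\big|\ll\sum_{j>i}\sqrt j\,\eee^{-c_1j},
$$
with an implied constant independent of $i$ and $x$. Let $x\to\infty$, using~\eqref{eq:cond_limit} with $z=y_i$. Then let $i\to\infty$, using~\eqref{eq:M_conv}. This completes the proof.
\end{proof}

\section{Proof of the general limit theorem}\label{sec:proof}

For $\theta<1$ we reduce the theorem to Proposition~\ref{prop:inversion}. The martingale indexed by the largest prime factor is due to Harper~\cite{harper_limit}. Grouping this prime into ranges, and recovering the conditional variance from Plancherel's formula on the lines $\Re s=1/2+r/\log x$, follows the approach of Gorodetsky and Wong~\cite{gw1,gw2,gw3}.

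\subsection{Approximation by a martingale}
Let $\theta<1$. Choose $\delta,\eta\in(0,1/2)$, an integer $K\geq1$ and a small $\kappa>0$. Put $\alpha_i=\eta+i(1-\eta)/K$ and $\lambda_p=\log p/\log x$. We use smooth cutoff functions with values in $[0,1]$:
\begin{itemize}
\item $\Phi$ has compact support in $(0,1)$ and equals $1$ on $[\delta,1-\delta]$;
\item for $0\leq i<K$, $\chi_i$ has compact support in $(\alpha_i,\alpha_{i+1})$ and equals $1$ on $[\alpha_i+\kappa,\alpha_{i+1}-\kappa]$.
\end{itemize}
Define
\begin{equation}\label{eq:U_tilde}
\tilde U_x=\sum_{i<K}\sum_p\chi_i(\lambda_p)f(p)\,s_i\Big(\frac xp\Big),\qquad s_i(u)=\sum_{P(m)\leq x^{\alpha_i}}c(\omega(m)+1)f(m)\,\Phi\Big(\frac mu\Big).
\end{equation}

\begin{lemma}\label{lem:approx}
For every $\eps\in(0,1)$, the parameters can be chosen so that $\delta\leq\eps$ and $\limsup_{x\to\infty}\E(U_x-\tilde U_x)^2\leq\eps^2$. Moreover, $\E\tilde U_x^2\leq1$.
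\end{lemma}

\begin{proof}
In~\eqref{eq:U_tilde}, $p$ is the largest prime factor of $n=pm$. Hence $\tilde U_x=\sum_{n\leq x}w(n)c(\omega(n))f(n)$ with weights $0\leq w(n)\leq1$. This gives the last claim. For the first, it suffices to show that the proportion of $n$ with $w(n)\neq1$, among the $n\leq x$ with $\omega(n)=\ell$, can be made small uniformly in $|\ell-k|\leq B\sqrt L$.

\step1 Let $a\in\{1,2\}$ and let $x$ be large. Combining~\eqref{eq:ratio} and~\eqref{eq:HR} with the inequality $1+v\leq\eee^v$, we get, for $2\leq u\leq x$,
\begin{equation}\label{eq:HR2}
\frac{N_{\ell-a}(u)}{N_\ell(x)}\ll\frac ux\,\frac{\log x}{\log u}\Big(\frac{\log\log u+C}L\Big)^{\ell-a-1}\ll\frac ux\Big(\frac{\log u}{\log x}\Big)^{\theta/2-1}.
\end{equation}
For $u<2$ the left-hand side vanishes. We claim that for every interval $I\subset[\eta,1]$ and every $X\leq x$,
\begin{equation}\label{eq:interval}
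\sum_{\lambda_p\in I}\frac{N_{\ell-a}(X/p)}{N_\ell(x)}\ll\frac X{\eta x}\Big(|I|+\frac1{\log x}\Big)^{\theta/2}.
\end{equation}
To see this, group the primes according to $2^j\leq X/p<2^{j+1}$, $j\geq1$. In each group $\sum1/p\ll1/(\eta\log x)$. By~\eqref{eq:HR2}, the group contributes $\ll X(\eta x)^{-1}j^{\theta/2-1}(\log x)^{-\theta/2}$. Only $O(|I|\log x+1)$ values of $j$ occur, and~\eqref{eq:interval} follows.

\step2 If $w(n)\neq1$, then $n$ belongs to one of four classes. We bound their proportions as $x\to\infty$.

(i) $n\notin[\delta x,(1-\delta)x]$. By~\eqref{eq:ratio}, the proportion is $2\delta+o(1)$.

(ii) $n>\sqrt x$ and $P(n)\leq x^\eta$. Since $\log n=\sum_{p\mid n}\log p$, the proportion is at most
$$
\frac2{\log x}\sum_{p\leq x^\eta}\frac{N_{\ell-1}(x/p)}{N_\ell(x)}\log p\ll\eta
$$
by~\eqref{eq:HR2}.

(iii) $n$ has two prime factors $p,p'$ with $\lambda_p,\lambda_{p'}$ in the same interval $(\alpha_i,\alpha_{i+1}]$. We sum over $p'$ by~\eqref{eq:interval} with $a=2$ and $X=x/p$, and then over $p$. The proportion is $\ll\eta^{-1}\log(1/\eta)K^{-\theta/2}$.

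(iv) $n$ has a prime factor $p$ such that $\lambda_p\in[\eta,1]$ lies within $\kappa$ of some $\alpha_i$, $0\leq i\leq K$. By~\eqref{eq:interval} with $a=1$ and $X=x$, the proportion is $\ll K\eta^{-1}\kappa^{\theta/2}$.

It remains to choose $\delta$ and $\eta$ small, then $K$ large, and finally $\kappa$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:general} for \texorpdfstring{$\theta<1$}{theta<1}}
Fix $\eps$ and the parameters given by Lemma~\ref{lem:approx}. The terms of~\eqref{eq:U_tilde}, ordered by $p$, are martingale differences for the filtration $(\cF_p)$, which does not depend on $x$. The sum of their conditional variances is
$$
\langle\tilde U\rangle_x=\sum_{i<K}\sum_p\chi_i(\lambda_p)^2s_i(x/p)^2 .
$$
We use the martingale central limit theorem~\cite[Theorem~3.2 and Corollary~3.1]{hall_heyde} in the following form. If the sum of the fourth moments of the differences tends to $0$, and $\langle\tilde U\rangle_x$ converges in probability to a finite random variable $V$, then $\tilde U_x\to\sqrt V\xi$ stably.

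\step1 We check the fourth moments. By~\eqref{eq:ratio}, $\max_\ell c(\ell)^2\leq(\log x)^{O(1)}/x$. Bonami's inequality~\cite{bonami} states that $\E(\sum u_mf(m))^4\leq(\sum3^{\omega(m)}u_m^2)^2$ for real coefficients $u_m$. Since $\sum_{m\leq u}3^{\omega(m)}\ll u(\log2u)^2$, we get $\E s_i(x/p)^4\leq(\log x)^{O(1)}/p^2$. The sum of these bounds over $p>x^\eta$ tends to $0$.

\step2 Fix $i$ and write $s=s_i$, $\chi=\chi_i$ and $\alpha=\alpha_i$. We replace the sum over primes by an integral. The function
$$
\psi(v)=\chi(\log v/\log x)^2s(x/v)^2
$$
is smooth and has compact support in $(x^\eta,x)$. By orthogonality, both $\E s(u)^2$ and $\E(us'(u))^2$ are at most $u(\log x)^{O(1)}/x$. Hence $\E|\psi'(v)|\leq(\log x)^{O(1)}/v^2$. On the support of $\psi$, the error term in the prime number theorem is $O_A(v(\log x)^{-A})$ for every $A$. Integration by parts therefore gives
$$
\E\Big|\sum_p\psi(p)-\int\psi(v)\frac{\dd v}{\log v}\Big|\to0 .
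$$
For $h\in C[0,\infty]$ define
$$
\mu_x(h)=\frac x{\log x}\int_1^\infty h\Big(\frac{\log u}{\log x}\Big)s(u)^2\,\frac{\dd u}{u^2}.
$$
The substitution $u=x/v$ shows that $\int\psi(v)\,\dd v/\log v=\mu_x(h_0)$. Here $h_0(\lambda)=\chi(1-\lambda)^2/(1-\lambda)$ is continuous and has compact support in $(0,1)$.

\step3 Let $h(\lambda)=\eee^{-2r\lambda}$ with $r\geq0$, and let $\sigma=1/2+r/\log x$. Write $\hat\Phi(w)=\int_0^1\Phi(v)v^{w-1}\dd v$. With $D$ as in~\eqref{eq:D_def}, we have
$$
\sqrt{\frac x{\log x}}\int_0^\infty s(u)u^{-\sigma-it}\,\frac{\dd u}u=\hat\Phi(\sigma+it)D(t).
$$
Since $s(u)=0$ for $u\leq1$, Plancherel's formula gives
$$
\mu_x(h)=\int g_x(t)|D(t)|^2\,\dd t,\qquad g_x(t)=\frac1{2\pi}|\hat\Phi(\sigma+it)|^2 .
$$
Again by Plancherel's formula, $g_x$ converges in $L^1(\R)$ to $g_\Phi(t)=\frac1{2\pi}|\hat\Phi(\frac12+it)|^2$. By Proposition~\ref{prop:inversion}, $\mu_x(h)$ converges in $L^1$ to a constant multiple of $M(g_\Phi)$.

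The case $r=0$ shows that $\E\mu_x(1)$ is bounded. Polynomials in $\eee^{-2\lambda}$ are dense in $C[0,\infty]$, so the same convergence holds for every $h\in C[0,\infty]$, in particular for $h_0$. Summing over $i$, we find a constant $C_\eps$ such that
$$
\langle\tilde U\rangle_x\to C_\eps M(g_\Phi)\qquad\text{in }L^1 .
$$
Consequently, $\tilde U_x\to\sqrt{C_\eps M(g_\Phi)}\,\xi$ stably.

\step4 We let $\eps\to0$. By~\eqref{eq:M_conv}, $\E M(g_\Phi)=\int g_\Phi=\int_0^1\Phi^2$. Taking expectations above and using Lemma~\ref{lem:approx}, we get
$$
(1-\eps)^2\leq C_\eps\int_0^1\Phi^2\leq1 .
$$
As $\eps\to0$, we have $\Phi\to\ind_{(0,1)}$ in $L^2$, so $C_\eps\to1$. The Mellin transform of $\ind_{(0,1)}$ is $1/w$, so $g_\Phi\to g_0$ in $L^1(\R)$. Hence $C_\eps M(g_\Phi)\to M(g_0)=V(\gamma)$ in $L^1$. Finally, for $|W|\leq1$,
$$
\limsup_{x\to\infty}\big|\E[W\eee^{i\tau U_x}]-\E[W\eee^{i\tau\tilde U_x}]\big|\leq|\tau|\eps .
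$$
It follows that $U_x\to\sqrt{V(\gamma)}\,\xi$ stably.\qed

\subsection{Proof of Theorem~\ref{theo:general} for \texorpdfstring{$\theta\geq1$}{theta>=1}}
As in~\cite{harper_limit}, we condition on the small primes. Fix $z\geq2$, and factor each integer into its part composed of primes $\leq z$ and the remaining part. By orthogonality,
$$
\E[U_x^2\mid\cF_z]=\sum_{P(m),P(n)\leq z}f(m)f(n)\sum_\ell c(\ell+\omega(m))\,c(\ell+\omega(n))\,N_\ell\Big(\frac x{\max(m,n)};z\Big).
$$
The outer sum is finite. By~\eqref{eq:ratio}, A2 and A3, the inner sum converges to
$$
\frac{\theta^{(\omega(m)+\omega(n))/2}\,\gamma(\omega(m)-\omega(n))}{\Pi_z(\theta)\max(m,n)} .
$$
Thus $\E[U_x^2\mid\cF_z]\to V_z(\gamma)$, uniformly in the signs. The conditional Cauchy--Schwarz inequality gives
$$
\limsup_{x\to\infty}\E|U_x|\leq\E\sqrt{V_z(\gamma)} .
$$
The variables $\sqrt{V_z(\gamma)}$ are bounded in $L^2$, and by Theorem~\ref{theo:variance}(b) they tend to $0$ a.s.\ as $z\to\infty$. Hence $\E|U_x|\to0$, which also gives the stable convergence.\qed

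\end{document}
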